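\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\tr}{tr}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}

\begin{document}

\title{Property (p) and the Lattice Tensor Product Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every subspace lattice has property (p): its tensor product
with the lattice of all projections on an infinite dimensional Hilbert
space is reflexive. We prove that a subspace lattice $\cl M$ has the rank
one density property precisely when, for every subspace lattice $\cl L$,
the product $\cl L\otimes\cl M$ is canonically isomorphic to the lattice of
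maps from $\cl M$ to $\cl L$ that turn joins into meets. For an atomic
Boolean subspace lattice, rank one density is also equivalent to the
Lattice Tensor Product Formula for its algebra and every unital operator
algebra. We establish this formula for all pairs of von Neumann algebras.
Finally, we show that the tensor product of two reflexive lattices need not
be reflexive, even if both act on finite dimensional spaces, or both are
atomic Boolean.
\end{abstract}

\maketitle

\section{Introduction}\label{s_intro}

Two unital operator algebras $\cl A$ and $\cl B$ satisfy the Lattice Tensor
Product Formula (LTPF) if
$$\Lat(\cl B\otimes\cl A)=\Lat\cl B\otimes\Lat\cl A,$$
that is, if every invariant subspace of their weak* spatial tensor product
can be built from elementary ones by lattice operations and strong limits.
The study of this lattice counterpart of Tomita's Commutation Theorem goes
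back to Hopenwasser \cite{Hop}. The formula was proved by Harrison
\cite{Har} when one factor is a completely distributive CSL algebra, and by
Shulman and Todorov \cite{ST} for two von Neumann algebras one of which is
injective; see \cite{Tod} for a survey and for the case of two CSL
algebras. The basic case where one factor consists of the scalars on
$\ell^2$ led to the following notion \cite{ST}: a subspace lattice has
\emph{property (p)} if its tensor product with the lattice of all
projections on $\ell^2$ is reflexive. This case is recorded as open in
\cite{PT}.

The closest earlier work is that of Papapanayides and Todorov \cite{PT}.
They consider lattices $\cl M$ for which the rank one operators of
$\Alg\cl M$ span a weak* dense subspace, and prove property (p) for such
$\cl M$ and for its tensor products with separably acting commutative
lattices. When $\cl M$ is in addition atomic Boolean, they identify
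$\cl L\otimes\cl M$, for any $\cl L$, with the $\cl L$-valued functions on
the atoms of $\cl M$, and deduce the LTPF for $\Alg\cl M$ and any reflexive
algebra. Here we determine which of these hypotheses are needed.

In Section \ref{s_p}, we show that property (p) requires no hypothesis at
all (Theorem \ref{t_p}). This settles the LTPF problem for the scalars on
an infinite dimensional space. In Section \ref{s_rod}, we describe
$\cl L\otimes\cl M$ for every $\cl L$ and every $\cl M$ with the rank one
density property, and prove that the description is valid for no other
$\cl M$ (Theorem \ref{t_gal}). In Section \ref{s_ltpf}, we derive the LTPF
for these lattices, prove the converse in the atomic Boolean case (Theorem
\ref{t_absl}), and remove the injectivity assumption from the theorem of
Shulman and Todorov (Theorem \ref{t_vn}). In Section \ref{s_ex}, we show
that tensor products of reflexive lattices need not be reflexive. Our first
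example shows that Theorem \ref{t_p} fails if $\ell^2$ is replaced by
$\bb C^n$, for every $n\geq2$; the second, that the LTPF can fail for the
algebras of two atomic Boolean lattices. Notation is fixed in Section
\ref{s_prel}.

\section{Preliminaries}\label{s_prel}

Hilbert spaces are complex and non-zero, but not necessarily separable. We
identify a projection with its range, write $\cl P_H$ for the lattice of
all projections on $H$, and let $[\cl X]$ denote the closed linear span of
$\cl X$. A \emph{subspace lattice} is a strongly closed sublattice of
$\cl P_H$ containing $0$ and $I$; it is closed under arbitrary joins and
meets. As usual, $\Alg\cl M$ is the algebra of operators leaving each
element of $\cl M$ invariant, and $\Lat\cl A$ is the lattice of invariant
subspaces of $\cl A$. We call $\cl M$ (resp. $\cl A$) \emph{reflexive} if
$\cl M=\Lat\Alg\cl M$ (resp. $\cl A=\Alg\Lat\cl A$).

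The subspace lattice generated by the projections $L\otimes M$,
$L\in\cl L$, $M\in\cl M$, is denoted by $\cl L\otimes\cl M$. This product
is associative, since tensoring with a fixed projection preserves joins,
meets and strong limits. Tensor products of algebras are weak* closed, and
$1_K\otimes\cl A=\bb CI_K\otimes\cl A$. The Algebra Tensor Product Formula
(ATPF) for $\cl L$ and $\cl M$ is the identity
$\Alg(\cl L\otimes\cl M)=\Alg\cl L\otimes\Alg\cl M$. An operator leaving
all $P\otimes I$ invariant commutes with them, and so
\begin{equation}\label{eq_alg}
\Alg(\cl P_K\otimes\cl M)=1_K\otimes\Alg\cl M.
\end{equation}
The inclusion $\Lat\cl B\otimes\Lat\cl A\subseteq\Lat(\cl B\otimes\cl A)$
always holds, and equality forces the left hand side to be reflexive.

We write $R_{x,y}z=(z,y)x$. For $\xi\in K\otimes H$, $a\in K$ and $y\in H$,
the slices $\xi_a\in H$ and $\xi^y\in K$ are defined by
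$(\xi_a,y)=(\xi,a\otimes y)=(\xi^y,a)$; thus
$$(I\otimes R_{x,y})\xi=\xi^y\otimes x,\qquad
(R_{b,a}\otimes I)\xi=b\otimes\xi_a.$$
For $\xi,\eta\in K\otimes H$, let
$\omega_{\xi,\eta}(T)=((I\otimes T)\xi,\eta)$, $T\in\cl B(H)$. By the
singular value decomposition, every $\omega\in\cl B(H)_*$ has this form,
with $K=\ell^2$ and $\|\xi\|^2=\|\eta\|^2=\|\omega\|$. In particular, a
unital weak* closed algebra $\cl A$ is determined by
$\Lat(1_K\otimes\cl A)$ whenever $K$ is infinite dimensional.

For $N\in\cl M$, let $N_-=\vee\{M\in\cl M:N\not\leq M\}$. By Longstaff's
lemma \cite{Lon}, $R_{x,y}\in\Alg\cl M$ if and only if $x\in N$ and
$y\perp N_-$ for some $N\in\cl M$. The linear span of these operators is an
ideal of $\Alg\cl M$; if it is weak* dense, $\cl M$ is said to have the
\emph{rank one density property}.

An \emph{atomic Boolean subspace lattice} (ABSL) is a complemented
distributive subspace lattice each element of which is a join of atoms. If
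$(E_j)_{j\in J}$ are the atoms and $D_j=(\vee_{i\neq j}E_i)^\perp$, then
\begin{equation}\label{eq_dual}
D_j=((E_j)_-)^\perp,\qquad \vee_jD_j=I,\qquad
E_i^\perp=\vee_{j\neq i}D_j;
\end{equation}
see \cite{ALL} or \cite[Proposition 4.4]{PT}.

\section{Property (p)}\label{s_p}

We say that a subspace $N$ \emph{separates} a pair of vectors $(\xi,\eta)$
if $\xi\in N$ and $\eta\perp N$. The following lemma allows us to pass from
one representation of a functional to another by lattice operations.

\begin{lemma}\label{l_transfer}
Let $\cl N$ be a subspace lattice on $G\otimes H$ containing $P\otimes I$
for all $P\in\cl P_G$. Let $G_1$ and $G_2$ be orthogonal subspaces of $G$,
and let $\xi_i,\eta_i\in G_i\otimes H$ satisfy
$\omega_{\xi_1,\eta_1}=\omega_{\xi_2,\eta_2}$. If an element of $\cl N$
separates $(\xi_1,\eta_1)$, then an element of $\cl N$ contained in
$G_2\otimes H$ separates $(\xi_2,\eta_2)$.
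\end{lemma}
\begin{proof}
Let $N_1\in\cl N$ separate $(\xi_1,\eta_1)$. Intersecting with
$G_1\otimes H$, we may assume that $N_1\subseteq G_1\otimes H$; then
$\eta_1-\eta_2\perp N_1$. The subspace
$Z=[(1_G\otimes\cl B(H))(\xi_1+\xi_2)]$ has the form $P\otimes I$, and so
lies in $\cl N$. Since
$$\omega_{\xi_1+\xi_2,\eta_1-\eta_2}
=\omega_{\xi_1,\eta_1}-\omega_{\xi_2,\eta_2}=0,$$
we also have $\eta_1-\eta_2\perp Z$. Set
$N_2=(Z\vee N_1)\wedge(G_2\otimes H)$. This subspace contains
$\xi_2=(\xi_1+\xi_2)-\xi_1$. It is orthogonal to $\eta_1-\eta_2$ and to
$\eta_1$, and hence to $\eta_2$.
\end{proof}

\begin{theorem}\label{t_p}
Let $\cl M$ be any subspace lattice and $K$ be an infinite dimensional
Hilbert space. Then
$$\cl P_K\otimes\cl M=\Lat(1_K\otimes\Alg\cl M).$$
In particular, every subspace lattice has property (p).
\end{theorem}
\begin{proof}
Let $\cl M$ act on $H$, let $\cl A=\Alg\cl M$, and fix
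$Q\in\Lat(1_K\otimes\cl A)$. Put
$$G=K\oplus\bigoplus_{n\in\bb N}(F_n\oplus G_n),\qquad
\cl N=\cl P_G\otimes\cl M,$$
where $F_n$ and $G_n$ are copies of $\ell^2$. We first show that $Q$,
viewed as a subspace of $G\otimes H$, belongs to $\cl N$.

Let $\cl W\subseteq\cl B(H)_*$ be the linear span of the functionals
$T\mapsto(Tx,y)$, where $x\in M$ and $y\perp M$ for some $M\in\cl M$. The
annihilator of $\cl W$ is $\cl A$, so $\cl W$ is norm dense in the
preannihilator of $\cl A$. Fix $\xi\in Q$ and
$\eta\in(K\otimes H)\ominus Q$. Since $\omega_{\xi,\eta}$ annihilates
$\cl A$, we can write
$$\omega_{\xi,\eta}=\sum_n\omega_n,\qquad\omega_n\in\cl W,\qquad
\sum_n\|\omega_n\|<\infty.$$

Fix $n$ and write $\omega_n(T)=\sum_{r=1}^m(Tx_r,y_r)$, where $x_r\in M_r$,
$y_r\perp M_r$ and $M_r\in\cl M$. If $e_1,\dots,e_m\in F_n$ are
orthonormal, the pair $(\sum_re_r\otimes x_r,\sum_re_r\otimes y_r)$
represents $\omega_n$ and is separated by
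$\vee_r[e_r]\otimes M_r\in\cl N$. Now choose
$\xi_n,\eta_n\in G_n\otimes H$ with $\omega_{\xi_n,\eta_n}=\omega_n$ and
$\|\xi_n\|^2=\|\eta_n\|^2=\|\omega_n\|$. By Lemma \ref{l_transfer},
$(\xi_n,\eta_n)$ is separated by some $N_n\in\cl N$ with
$N_n\subseteq G_n\otimes H$.

The orthogonal series $\xi'=\sum_n\xi_n$ and $\eta'=\sum_n\eta_n$ converge,
$\omega_{\xi',\eta'}=\omega_{\xi,\eta}$, and $\vee_nN_n$ separates
$(\xi',\eta')$. A second application of Lemma \ref{l_transfer} gives
$N_{\xi,\eta}\in\cl N$ which is contained in $K\otimes H$ and separates
$(\xi,\eta)$. Therefore
$$Q=\bigvee_{\xi\in Q}\ \bigwedge_{\eta\in(K\otimes H)\ominus Q}
N_{\xi,\eta}\in\cl N.$$

For a finite dimensional subspace $F\subseteq K$, choose a unitary
$U_F:G\to K$ which is the identity on $F$, and let $V_F=U_F|_K$. As
$U_F\otimes I$ carries $\cl N$ onto $\cl P_K\otimes\cl M$, we have
$$(V_F\otimes I)Q(V_F^*\otimes I)\in\cl P_K\otimes\cl M.$$
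Both $V_F$ and $V_F^*$ are contractions fixing the vectors of $F$, so they
tend strongly to $I$ as $F$ increases. Hence $Q\in\cl P_K\otimes\cl M$. The
reverse inclusion is clear.
\end{proof}

\begin{corollary}\label{c_p}
Let $K$ be infinite dimensional.

(i) The LTPF holds for $\bb CI_K$ and a unital weak* closed algebra $\cl A$
if and only if $\cl A$ is reflexive.

(ii) If $\cl L$ and $\cl M$ are reflexive lattices, the LTPF holds for
$1_K\otimes\Alg\cl L$ and $\Alg\cl M$ if and only if the ATPF holds for
$\cl L$ and $\cl M$.
\end{corollary}
\begin{proof}
By Theorem \ref{t_p},
$\cl P_K\otimes\Lat\cl A=\Lat(1_K\otimes\Alg\Lat\cl A)$ and
$$\Lat(1_K\otimes\Alg\cl L)\otimes\cl M=\cl P_K\otimes\cl L\otimes\cl M
=\Lat(1_K\otimes\Alg(\cl L\otimes\cl M)).$$
It remains to recall that a unital weak* closed algebra is determined by
the lattice of its infinite ampliation.
\end{proof}

\noindent{\bf Remark.} Kraus \cite{Kra} showed that the ATPF can fail, and
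his examples therefore yield failures of the LTPF after ampliation. By
Theorem \ref{t_p}, the tensor product of the two lattices is nevertheless
reflexive in that situation. The obstructions in Section \ref{s_ex} are of
a different kind.

\section{Tensoring with lattices having rank one density}\label{s_rod}

Throughout this section, $\cl M$ is a subspace lattice on $H$,
$\cl A=\Alg\cl M$, and $\cl R$ is the span of the rank one operators in
$\cl A$. For a subspace lattice $\cl L$ on $K$, let $\Gal(\cl M,\cl L)$ be
the set of maps $f:\cl M\to\cl L$ such that
$f(\vee_iM_i)=\wedge_if(M_i)$ for every family $(M_i)$; the empty family
gives $f(0)=I$. Ordered pointwise, this is the lattice of Galois
connections studied in \cite{Shm}. Following \cite{PT}, for a map
$h:\cl M\to\cl P_K$ and a projection $Q$ on $K\otimes H$, we set
$$\theta(h)=\bigvee_{M\in\cl M}h(M)\otimes M,\qquad
f_Q(M)=\{v\in K:v\otimes M\subseteq Q\}.$$
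Note that $f_Q\in\Gal(\cl M,\cl P_K)$, $\theta(f_Q)\leq Q$ and
$h\leq f_{\theta(h)}$. We shall also use
$$g_Q(N)=[\xi^y:\xi\in Q,\ y\perp N_-],\qquad N\in\cl M.$$
Write $N\lhd M$ if $M\not\leq N_-$. This implies $N\leq M$, and it means
that there are $x\in M$ and $y\perp N_-$ with $(x,y)=1$. Part (i) of the
next lemma is familiar from the theory of completely distributive lattices
\cite{Lon}, and the identity $Q=\theta(f_Q)$ in (ii) is
\cite[Theorem 3.3]{PT}.

\begin{lemma}\label{l_fg}
Suppose that $\cl M$ has the rank one density property.

(i) Each $M\in\cl M$ equals $\vee\{N:N\lhd M\}$. If $N\lhd M$, then
$N\lhd M'\lhd M$ for some $M'\in\cl M$.

(ii) If $Q\in\Lat(1_K\otimes\cl A)$, then $Q=\theta(f_Q)$ and
$f_Q(M)\leq g_Q(N)\leq f_Q(N)$ whenever $N\lhd M$.

(iii) For every $h:\cl M\to\cl P_K$,
$$f_{\theta(h)}(M)=\bigwedge_{N\lhd M}\ \bigvee_{M':\,N\lhd M'}h(M').$$
\end{lemma}
\begin{proof}
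(i) We have $M=[\cl RM]$. If $x\in N$, $y\perp N_-$ and $R_{x,y}M\neq0$,
then $N\lhd M$; this gives the first claim. Consequently, if
$M\not\leq N_-$, then $M'\not\leq N_-$ for some $M'\lhd M$.

(ii) For any $N\in\cl M$, $x\in N$, $y\perp N_-$ and $\xi\in Q$, we have
$\xi^y\otimes x=(I\otimes R_{x,y})\xi\in Q$. Thus $g_Q\leq f_Q$ and, since
$\xi\in[(1_K\otimes\cl R)\xi]$, also
$Q\leq\theta(g_Q)\leq\theta(f_Q)\leq Q$. If $N\lhd M$, choose $x\in M$ and
$y\perp N_-$ with $(x,y)=1$. Then each $v\in f_Q(M)$ equals
$(v\otimes x)^y\in g_Q(N)$.

(iii) Let $Q=\theta(h)$. Slicing the elementary tensors that span $Q$, we
obtain $g_Q(N)=\vee\{h(M'):N\lhd M'\}$. By (i) and (ii),
$$f_Q(M)\leq\bigwedge_{N\lhd M}g_Q(N)\leq\bigwedge_{N\lhd M}f_Q(N)=f_Q(M).
\qedhere$$
\end{proof}

The next lemma overcomes the main difficulty, namely that $f_Q(M)$ need not
depend strongly continuously on $Q$.

\begin{lemma}\label{l_closed}
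Suppose that $\cl M$ has the rank one density property, and let $\cl L$ be
a subspace lattice on $K$. Then the set
$$\cl F=\{Q\in\Lat(1_K\otimes\cl A):f_Q(M)\in\cl L\text{ for all }
M\in\cl M\}$$
is strongly closed.
\end{lemma}
\begin{proof}
Let $(Q_\alpha)$ be a net in $\cl F$ converging strongly to $Q$. Then
$Q\in\Lat(1_K\otimes\cl A)$. Write $f=f_Q$ and $f_\alpha=f_{Q_\alpha}$. We
claim that, whenever $N\lhd M$,
\begin{equation}\label{eq_two}
f_\alpha(N)v\to v\ \text{ if }v\in f(M),\qquad
f_\alpha(M)w\to0\ \text{ if }w\perp f(N).
\end{equation}
Choose $x\in M$ and $y\perp N_-$ with $(x,y)=1$. If $v\in f(M)$, the
vectors $(Q_\alpha(v\otimes x))^y$ converge to $v$ and lie in
$g_{Q_\alpha}(N)\leq f_\alpha(N)$; this proves the first statement. If
$w\perp f(N)$, then $w\perp g_Q(N)$, that is, $Q(w\otimes y)=0$. Putting
$w_\alpha=f_\alpha(M)w$, we have $w_\alpha\otimes x\in Q_\alpha$, and so
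$$\|w_\alpha\|^2=(w_\alpha\otimes x,w\otimes y)
=(w_\alpha\otimes x,Q_\alpha(w\otimes y))\to0.$$

Now fix $N\lhd M$. Lemma \ref{l_fg} (i) provides a sequence
$N=M_0\lhd M_1\lhd\cdots$ with $M_k\lhd M$ for all $k$. The projections
$P_k=f(M_k)$ decrease to a projection $L_N$ with $f(M)\leq L_N\leq f(N)$.
For $v\in K$ and $k\geq1$, write
$v=P_{k+1}v+(P_{k-1}-P_{k+1})v+P_{k-1}^\perp v$. By (\ref{eq_two}),
$$\limsup_\alpha\|f_\alpha(M_k)v-P_{k+1}v\|\leq\|(P_{k-1}-P_{k+1})v\|,$$
and the right hand side tends to $0$ as $k\to\infty$. Choosing first $k$
and then $\alpha$, we can thus approximate $L_N$ on any finite set of
vectors by $f_\alpha(M_k)\in\cl L$. Hence $L_N\in\cl L$. Since
$f(M)=\wedge_{N\lhd M}f(N)$, we conclude that
$f(M)=\wedge_{N\lhd M}L_N\in\cl L$.
\end{proof}

\begin{theorem}\label{t_gal}
The following are equivalent for a subspace lattice $\cl M$:

(i) $\cl M$ has the rank one density property;

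(ii) for every subspace lattice $\cl L$, the map $\theta$ is a bijection
from $\Gal(\cl M,\cl L)$ onto $\cl L\otimes\cl M$.

\noindent In this case $\theta$ is a complete lattice isomorphism, with
inverse $Q\mapsto f_Q$.
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii) Let $\cl F$ be as in Lemma \ref{l_closed}. Its
definition shows that it is closed under meets. By Lemma \ref{l_fg} (ii)
and (iii), $\cl F$ is also the set of all $\theta(h)$ with
$h:\cl M\to\cl L$. Hence it is closed under joins, contains the elementary
tensors, and is contained in $\cl L\otimes\cl M$. Being strongly closed, it
equals $\cl L\otimes\cl M$. Thus each $Q\in\cl L\otimes\cl M$ is the image
of $f_Q\in\Gal(\cl M,\cl L)$. If $h\in\Gal(\cl M,\cl L)$, then $h$ is
decreasing, and Lemma \ref{l_fg} gives
$$h(M)\leq f_{\theta(h)}(M)\leq\bigwedge_{N\lhd M}h(N)=h(M).$$
So $\theta$ and $Q\mapsto f_Q$ are mutually inverse, and both preserve
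order.

(ii)$\Rightarrow$(i) By Theorem \ref{t_p} and the surjectivity of $\theta$,
every $Q\in\Lat(1_K\otimes\cl A)$ is a join of projections $P\otimes M$
with $M\in\cl M$. (If $K$ is finite dimensional, first enlarge it.)

Take for $K$ the conjugate space $\bar H$, and identify $\bar H\otimes H$
with the Hilbert--Schmidt operators via
$\bar y\otimes x\mapsto R_{x,y}$. The Hilbert--Schmidt operators in $\cl A$
form an element $\cl A_2$ of $\Lat(1_K\otimes\cl A)$. By the previous
paragraph, $\cl A_2$ is the closed span of its rank one operators, and so
$[\cl A_2M]=[\cl RM]$ for $M\in\cl M$.

Define $f\in\Gal(\cl M,\cl P_K)$ by $f(M)=\{\bar y:y\perp M\}$. Since
$(R_{x,y},T^*)=(Tx,y)$ for Hilbert--Schmidt $T$, we have
$\theta(f)^\perp=\{T^*:T\in\cl A_2\}$, and therefore
$$f_{\theta(f)}(M)=\{\bar y:y\perp\cl A_2M\}.$$
The maps $f$ and $f_{\theta(f)}$ have the same image under $\theta$, so
they coincide. Thus $M=[\cl A_2M]=[\cl RM]$ for every $M\in\cl M$.

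Finally, let $\xi\in\ell^2\otimes H$ and $Q=[(1\otimes\cl A)\xi]$. As $Q$
is a join of projections $P\otimes M$ and $\cl R$ is an ideal,
$Q=[(1\otimes\cl R)Q]=[(1\otimes\cl R)\xi]$. Hence every functional
$\omega_{\xi,\eta}$ which annihilates $\cl R$ annihilates $\cl A$.
\end{proof}

\noindent{\bf Remark.} If $\cl M$ is an ABSL, each $\cl L$-valued function
on its atoms extends uniquely to an element of $\Gal(\cl M,\cl L)$. Theorem
\ref{t_gal} thus contains \cite[Theorem 4.6]{PT}. For commutative
completely distributive $\cl M$, a description of the tensor product was
given in \cite{Har}.

\section{LTPF and other consequences}\label{s_ltpf}

We first remove the atomic Boolean hypothesis from \cite[Theorem 5.1 and
Corollaries 5.2, 5.3]{PT}. Only the last assertion below needs the full
strength of Theorem \ref{t_gal}.

\begin{corollary}\label{c_ltpf}
Let $\cl M$ have the rank one density property and let $\cl A=\Alg\cl M$.
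The LTPF holds for $\cl A$ and every unital operator algebra $\cl B$. For
every subspace lattice $\cl L$,
$$\Lat\Alg(\cl L\otimes\cl M)=(\Lat\Alg\cl L)\otimes\cl M,$$
and $\cl L\otimes\cl M$ is reflexive if and only if $\cl L$ is reflexive.
\end{corollary}
\begin{proof}
Lemma \ref{l_fg} (ii), with $K=\bb C$, gives $\Lat\cl A=\cl M$. If
$Q\in\Lat(\cl B\otimes\cl A)$, each $f_Q(M)$ is invariant under $\cl B$,
and so $Q=\theta(f_Q)\in\Lat\cl B\otimes\cl M$. This is the LTPF. For
$\cl B=\Alg\cl L$, it yields
$$\Lat\Alg(\cl L\otimes\cl M)\subseteq\Lat(\cl B\otimes\cl A)
=\Lat\cl B\otimes\cl M.$$
Conversely, if $T\in\Alg(\cl L\otimes\cl M)$, the operators
$v\mapsto(T(v\otimes x))^y$ belong to $\cl B$. So $T$ leaves invariant
$L\otimes I$, and hence $L\otimes M$, for $L\in\Lat\cl B$ and $M\in\cl M$.
Finally, if $\cl L\otimes\cl M$ is reflexive and $L\in\Lat\cl B$, then
$L\otimes I\in\cl L\otimes\cl M$, and Theorem \ref{t_gal} gives
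$L=f_{L\otimes I}(I)\in\cl L$.
\end{proof}

Our next aim is a converse for ABSLs. For $\xi\in K\otimes H$ and a closed
subspace $F\subseteq H$, let $\xi^{-1}(F)=\{a\in K:\xi_a\in F\}$. This is a
closed subspace, whose orthogonal complement is $[\xi^y:y\perp F]$.

\begin{lemma}\label{l_ext}
Let $K_0$ be separable, $\xi_0\in K_0\otimes H$, and let $\mathfrak F$ be a
countable collection of non-empty families of closed subspaces of $H$.
There is a vector $\xi\in(K_0\oplus\ell^2)\otimes H$, whose component in
$K_0\otimes H$ is $\xi_0$, such that
$$\xi_0^{-1}(\vee\cl F)\subseteq\bigvee_{F\in\cl F}\xi^{-1}(F),\qquad
\cl F\in\mathfrak F.$$
\end{lemma}
\begin{proof}
By separability, it suffices to treat a sequence of pairs $(a_m,\cl F_m)$
with $x_m:=(\xi_0)_{a_m}\in\vee\cl F_m$, and to arrange that
$a_m\in\vee_{F\in\cl F_m}\xi^{-1}(F)$. For each $k$, choose a finite sum
$d_{m,k}$ of vectors from members of $\cl F_m$ with
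$\|d_{m,k}-x_m\|\leq4^{-m-k}$. Let $(z_r)$ be a square summable sequence
listing the vectors $2^k(d_{m,k}-x_m)$, together with sufficiently small
positive multiples of all summands of all $d_{m,k}$. Put
$\xi=\xi_0+\sum_re_r\otimes z_r$, where $(e_r)$ is the standard basis of
$\ell^2$.

For a suitable $r$, the vector $a=a_m+2^{-k}e_r$ satisfies $\xi_a=d_{m,k}$.
Each summand of $d_{m,k}$ has the form $\xi_b$, with $b\in\xi^{-1}(F)$ for
some $F\in\cl F_m$. Since $\xi^{-1}(0)$ is contained in every
$\xi^{-1}(F)$, it follows that $a\in\sum_{F\in\cl F_m}\xi^{-1}(F)$. Now let
$k\to\infty$.
\end{proof}

For a subspace $\cl S\subseteq\cl B(K)$, we shall use the algebra
$$\cl T(\cl S)=\left\{\begin{pmatrix}\lambda I&0\\S&\mu I\end{pmatrix}:
\lambda,\mu\in\bb C,\ S\in\cl S\right\}$$
on $K\oplus K$. Its invariant subspaces are the subspaces $X\oplus Y$ with
$\cl SX\subseteq Y$.

\begin{theorem}\label{t_absl}
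An ABSL $\cl M$ has the rank one density property if and only if the LTPF
holds for $\Alg\cl M$ and every unital weak* closed algebra.
\end{theorem}
\begin{proof}
Assume that the LTPF holds for $\cl A=\Alg\cl M$ and every such algebra. We
use the notation of (\ref{eq_dual}), and may suppose that there are at
least two atoms. Let $\omega=\omega_{\xi_0,\eta_0}$, where
$\xi_0,\eta_0\in K_0\otimes H$ and $K_0$ is separable, annihilate the rank
one operators in $\cl A$. We must show that $\omega$ annihilates $\cl A$.

Choose a countable set $J_0\subseteq J$ such that
$(\xi_0)_a\in\vee_{j\in J_0}E_j$ and $(\eta_0)_a\in\vee_{j\in J_0}D_j$ for
all $a\in K_0$. Let $K=K_0\oplus\ell^2$, and let $P_0$ be the projection
onto $K_0$. Lemma \ref{l_ext} gives extensions $\xi,\eta\in K\otimes H$ of
$\xi_0,\eta_0$ such that, for all $i\in J_0$,
\begin{gather}
K_0\subseteq\bigvee_{j\in J_0}\xi^{-1}(E_j),\qquad
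K_0\subseteq\bigvee_{j\in J_0}\eta^{-1}(D_j),\label{eq_a}\\
\xi_0^{-1}(D_i^\perp)\subseteq\bigvee_{j\neq i}\xi^{-1}(E_j),\qquad
\eta_0^{-1}(E_i^\perp)\subseteq\bigvee_{j\neq i}\eta^{-1}(D_j).\label{eq_b}
\end{gather}
Consider the weak* closed subspace
$$\cl S=\{S\in\cl B(K):((S\otimes A)\xi,\eta)=0\text{ for all }A\in\cl A\}.$$

We claim that $P_0u\in[\cl Su]$ for every $u\in K$. Let $v\perp\cl Su$; we
show that $(P_0u,P_0v)=0$, and may assume that both vectors are non-zero.
If $i\neq j$, $a\in\xi^{-1}(E_i)$ and $b\in\eta^{-1}(D_j)$, then
$$((R_{b,a}\otimes A)\xi,\eta)=(A\xi_a,\eta_b)=0,\qquad A\in\cl A.$$
Thus $R_{b,a}\in\cl S$ and $(u,a)(b,v)=0$. So, whenever $i\neq j$, either
$u\perp\xi^{-1}(E_i)$ or $v\perp\eta^{-1}(D_j)$. By (\ref{eq_a}), there are
$i,i'\in J_0$ with $u\not\perp\xi^{-1}(E_i)$ and
$v\not\perp\eta^{-1}(D_{i'})$. It follows that $i=i'$, and that
$u\perp\xi^{-1}(E_j)$ and $v\perp\eta^{-1}(D_j)$ for all $j\neq i$. By
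(\ref{eq_b}),
$$P_0u\in[\xi_0^y:y\in D_i],\qquad P_0v\in[\eta_0^x:x\in E_i].$$
For such $x$ and $y$ we have $(\xi_0^y,\eta_0^x)=\omega(R_{x,y})=0$, and
the claim is proved.

By the claim, $B=\left(\begin{smallmatrix}0&0\\P_0&0\end{smallmatrix}\right)$
leaves every element of $\Lat\cl T(\cl S)$ invariant. The LTPF now implies
that $B\otimes A$, for $A\in\cl A$, leaves every element of
$\Lat(\cl T(\cl S)\otimes\cl A)$ invariant. One such element is
$$[(1_K\otimes\cl A)\xi]\oplus[(S\otimes A)\xi:S\in\cl S,\ A\in\cl A],$$
and its second summand is orthogonal to $\eta$. Hence
$\omega(A)=((P_0\otimes A)\xi,\eta)=0$ for all $A\in\cl A$. The other
implication is contained in Corollary \ref{c_ltpf}.
\end{proof}

We turn to von Neumann algebras. The proof below uses von Neumann's method
of expressing algebraic operations through joins and meets of graphs
\cite{vN}; the standard operator algebraic facts can be found in \cite{KR}.

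\begin{theorem}\label{t_vn}
The LTPF holds for every pair of von Neumann algebras.
\end{theorem}
\begin{proof}
Write $\Proj\cl C$ for the projection lattice of $\cl C$. By the
Commutation Theorem, we have to show that, for von Neumann algebras $\cl C$
and $\cl D$, the lattice $\cl N=\Proj\cl C\otimes\Proj\cl D$ contains all
projections of $\cl C\otimes\cl D$. This statement is symmetric and passes
to direct sums. In an algebra with no finite type I summand, the identity
is a sum of four equivalent orthogonal projections. It therefore suffices
to consider two cases.

\smallskip
\emph{Case 1: $\cl C=M_n\otimes\cl C_0$, with $3\leq n<\infty$.} Let
$\cl E=\cl C_0\otimes\cl D$ act on $G$, and put $G_i=e_i\otimes G\in\cl N$,
where $(e_i)$ is the standard basis of $\bb C^n$. For $i\neq j$ and
$T\in\cl E$, let $\Gamma_{ij}(T)=\{e_i\otimes z+e_j\otimes Tz:z\in G\}$,
and set
$$\cl G=\{T\in\cl E:\Gamma_{ij}(T)\in\cl N\text{ for all }i\neq j\}.$$
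Clearly $\cl C_0\otimes I\subseteq\cl G$. If $P\in\Proj\cl D$, then
$I\otimes P\in\cl G$, because its graph is the join of
(the graph of $I)\otimes P$ and (the graph of $0)\otimes P^\perp$. For
distinct $i,j,k$, we have
\begin{align*}
\Gamma_{ik}(-ST)&=(\Gamma_{ij}(T)\vee\Gamma_{jk}(S))\wedge(G_i\vee G_k),\\
\Gamma_{ij}(S+T)&=(\Delta\vee\Gamma_{kj}(-I))\wedge(G_i\vee G_j),
\end{align*}
where $\Delta=(\Gamma_{ij}(T)\vee G_k)\wedge(\Gamma_{ik}(S)\vee G_j)$.
Indeed, in the coordinates $i,j,k$, the sums
$\Gamma_{ij}(T)+\Gamma_{jk}(S)$ and $\Delta+\Gamma_{kj}(-I)$ are the closed
subspaces given by $z_k=S(z_j-Tz_i)$ and $z_j+z_k=(S+T)z_i$, respectively.
Hence $\cl G$ is an algebra containing a strongly dense *-subalgebra of
$\cl E$. On bounded sets, *-strong convergence of operators implies strong
convergence of their graph projections. Kaplansky's Density Theorem thus
gives $\cl G=\cl E$.

Let $Q=(Q_{ji})$ be a projection in $M_n\otimes\cl E$; then
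$Q=\vee_i[QG_i]$. Fix $i$. As $\|Q(e_i\otimes z)\|^2=(Q_{ii}z,z)$, the
space $[QG_i]$ is the join of the spaces $Q(e_i\otimes EG)$, where
$E=\chi_{[\varepsilon,1]}(Q_{ii})$ and $\varepsilon>0$. Let $C\in\cl E$ be
the inverse of $Q_{ii}$ on $EG$, extended by zero. Then
$$Q(e_i\otimes EG)=\big((e_i\otimes EG)\vee G_i^\perp\big)\wedge
\bigwedge_{j\neq i}\big(\Gamma_{ij}(Q_{ji}C)\vee(G_i\vee G_j)^\perp\big).$$
Since $e_i\otimes EG=\Gamma_{ij}(E^\perp)\wedge G_i\in\cl N$, we conclude
that $Q\in\cl N$.

\smallskip
\emph{Case 2: $\cl C=M_m\otimes\cl Z_1$ and $\cl D=M_n\otimes\cl Z_2$, with
$m,n\leq2$ and $\cl Z_1,\cl Z_2$ abelian.} This falls under the injective
case of \cite{ST}; here is a direct argument. Finite joins of elementary
tensors are strongly dense in $\Proj(\cl Z_1\otimes\cl Z_2)$, and each
projection of $\cl C\otimes\cl D$ is a norm limit of finite orthogonal sums
of projections $P\otimes Z$, with $P\in\Proj M_{mn}$ and
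$Z\in\Proj(\cl Z_1\otimes\cl Z_2)$. So it is enough to see that
$\cl P_{\bb C^2}\otimes\cl P_{\bb C^2}$ contains every line. If $b_1$ and
$b_2$ are linearly independent, then
$$[e_1\otimes b_1+e_2\otimes b_2]=[e_1\otimes b_1,\ e_2\otimes b_2]\wedge
[(e_1+e_2)\otimes b_1,\ e_2\otimes(b_2-b_1)],$$
and every other line is spanned by an elementary tensor.
\end{proof}

\section{Non-reflexive tensor products}\label{s_ex}

In each of the two examples below, we exhibit a subspace lattice which
contains all elementary tensors but not their reflexive hull. The first
uses a set of pairs of vectors which is linear in each variable without
being defined by bilinear equations; for this phenomenon over finite
fields, see \cite{BGM}.

\begin{theorem}\label{t_fin}
For every integer $n\geq2$, there is a reflexive lattice $\cl M$ on
$\bb C^{4n}$ such that $\cl P_{\bb C^n}\otimes\cl M$ is not reflexive. Thus
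$\cl P_K\otimes\cl M$ is reflexive for all reflexive $\cl M$ if and only if
$K$ is one dimensional or infinite dimensional.
\end{theorem}
\begin{proof}
Let $d=2n$ and $k=2d-2$. For $t\in\bb C$, put $x_t=(1,t,\dots,t^{d-1})$ and
$W_t=(t^{i+j})_{i,j=0}^{d-1}$, so that $W_t=R_{x_t,x_t}$ for real $t$. The
matrices $W_1,\dots,W_k$ are linearly independent; let $\cl W$ be their
span.

The only rank one matrices in $\cl W$ are the multiples of
$W_1,\dots,W_k$. Indeed, a rank one Hankel matrix $(h_{i+j})$ is
proportional either to some $W_t$ or to the last diagonal matrix unit. If
$p(t)=\prod_{r=1}^k(t-r)=\sum_lp_lt^l$, the functional
$(h_{i+j})\mapsto\sum_lp_lh_l$ vanishes on $\cl W$, while its values at
these two matrices are $p(t)$ and $1$.

Let $\cl S=\{S\in M_d:\tr(SW)=0\text{ for all }W\in\cl W\}$,
$\cl A=\cl T(\cl S)$ and $\cl M=\Lat\cl A$. Since $(Sx,y)=\tr(SR_{x,y})$,
the lattice $\cl M$ consists precisely of the subspaces
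$$0\oplus Y,\qquad X\oplus\bb C^d,\qquad[x_r]\oplus[x_r]^\perp\quad
(1\leq r\leq k).$$
An operator preserving those of the first two kinds is block lower
triangular with scalar diagonal blocks. If it also preserves those of the
third kind, its corner lies in $\cl S$. Hence $\Alg\cl M=\cl A$.

Let $\Sigma$ be the set of linear combinations of at most $n$ of the
matrices $W_1,\dots,W_k$; it is closed. Any $d$ of the vectors $x_r$ are
linearly independent, so a combination of $l\leq d$ of the $W_r$ with
non-zero coefficients has rank $l$. Consequently,
\begin{equation}\label{eq_sigma}
V,V'\in\Sigma\ \text{ and }\ \operatorname{rank}(V+V')\leq n
\quad\Longrightarrow\quad V+V'\in\Sigma.
\end{equation}
For $\xi,\eta\in\bb C^n\otimes\bb C^d$, define $W(\xi,\eta)\in M_d$ by
$\tr(TW(\xi,\eta))=\omega_{\xi,\eta}(T)$. If $(e_l)$ is any orthonormal
basis of $\bb C^n$, $\xi=\sum_le_l\otimes u_l$ and
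$\eta=\sum_le_l\otimes v_l$, then $W(\xi,\eta)=\sum_lR_{u_l,v_l}$. In
particular, $W(\xi,\eta)$ has rank at most $n$.

Let $\cl N$ consist of the subspaces $X\oplus Y$, with
$X,Y\subseteq\bb C^n\otimes\bb C^d$, such that $W(\xi,\eta)\in\Sigma$ for
all $\xi\in X$ and $\eta\perp Y$. Additivity of $W$ in $\xi$, together with
(\ref{eq_sigma}), shows that $\cl N$ is closed under joins. Additivity in
$\eta$ shows in the same way that it is closed under meets. As $\Sigma$ is
closed, $\cl N$ is a subspace lattice. Let $P\in\cl P_{\bb C^n}$ and
$X_0\oplus Y_0\in\cl M$, and take $\xi\in P\otimes X_0$ and
$\eta\perp P\otimes Y_0$. In a basis diagonalising $P$, we see that
$W(\xi,\eta)$ is a sum of operators $R_{u,v}$ with $u\in X_0$ and
$v\perp Y_0$, and so is a multiple of a single $W_r$. Thus
$\cl P_{\bb C^n}\otimes\cl M\subseteq\cl N$.

Now let $\xi=e_1\otimes x_0+e_2\otimes x_{k+1}$ and
$\eta=e_1\otimes x_0-e_2\otimes x_{k+1}$. The entries of $W_t$ are
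polynomials in $t$ of degree at most $k$, so their finite difference of
order $k+1$ vanishes. As $k$ is even, this gives
$$W(\xi,\eta)=W_0-W_{k+1}=\sum_{r=1}^k(-1)^{r+1}\binom{k+1}{r}W_r
\in\cl W\setminus\Sigma.$$
Hence $[\xi]\oplus[\eta]^\perp$ is invariant under $1_{\bb C^n}\otimes\cl A$
but does not belong to $\cl N$. By (\ref{eq_alg}),
$\cl P_{\bb C^n}\otimes\cl M$ is not reflexive. The last assertion now
follows from Theorem \ref{t_p}.
\end{proof}

The lattice in our second example comes from a tridiagonal system of the
type introduced by Larson and Wogen \cite{LW}. Katavolos, Lambrou and
Papadakis \cite{KLP} analysed the density properties of such systems. We
verify directly the one property that we need.

\begin{theorem}\label{t_lw}
There is an ABSL $\cl M$ with one dimensional atoms, acting on a separable
Hilbert space, such that $\cl M$ is reflexive and $\cl M\otimes\cl M$ is
not. In particular, the LTPF fails for the pair $\Alg\cl M$, $\Alg\cl M$.
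\end{theorem}
\begin{proof}
Let $H$ have an orthogonal basis $\{e_n,g_n:n\geq1\}$ with
$\|e_n\|^2=1/n$ and $\|g_n\|^2=2^n$. Put $g_0=0$ and
$f_n=e_n+g_n-g_{n-1}$. The system $\cl E=\{f_n,g_n:n\geq1\}$ has bounded
biorthogonal functionals, given at $z=\sum_nu_ne_n+\sum_nv_ng_n$ by
$$f_n^*(z)=u_n,\qquad g_n^*(z)=v_n-u_n+u_{n+1}.$$

We claim that $z\in[p\in\cl E:p^*(z)\neq0]$ for every $z\in H$. We have
$$\sum_{n\leq N}f_n^*(z)f_n+\sum_{n<N}g_n^*(z)g_n
=\sum_{n\leq N}u_ne_n+\sum_{n<N}v_ng_n+u_Ng_N.$$
If $g_N^*(z)\neq0$ for infinitely many $N$, the claim follows by
subtracting $u_Ng_N$ and passing to the limit along these $N$. Otherwise,
$u_n-u_{n+1}=v_n$ for all large $n$. Since $\sum|v_n|<\infty$, the sequence
$(u_n)$ converges, and its limit is $0$ because $\sum|u_n|^2/n<\infty$. So
$u_N=\sum_{n\geq N}v_n$ for large $N$, and the Cauchy--Schwarz inequality
gives $\|u_Ng_N\|^2\leq2\sum_{n\geq N}2^n|v_n|^2\to0$. The claim is proved.

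It follows that $[S]=\{z:p^*(z)=0\text{ for }p\notin S\}$ for each
$S\subseteq\cl E$, and that these are exactly the subspaces invariant under
all the idempotents $z\mapsto p^*(z)p$, $p\in\cl E$. They therefore form a
reflexive ABSL $\cl M$.

Regard $\bb N^2$ as a grid. To a vertex $s=(m,n)$ assign the vector
$b_s=e_m\otimes e_n$. To the edge from $s$ to $t=(m+1,n)$ (resp.
$t=(m,n+1)$) assign $b_{st}=g_m\otimes e_n$ (resp. $e_m\otimes g_n$). These
vectors are part of the orthogonal product basis of $H\otimes H$; let
$\beta_s$ and $\beta_{st}$ be the corresponding coordinate functionals.

Let $T\in\Alg(\cl M\otimes\cl M)$. Every $p\otimes q$ with $p,q\in\cl E$ is
an eigenvector of $T$. Denote by $\lambda_s$ the eigenvalue at
$f_m\otimes f_n$, and by $\mu_{st}$ the eigenvalue at $g_m\otimes f_n$
(resp. $f_m\otimes g_n$). Expanding $e_m=f_m-g_m+g_{m-1}$, we find that,
for every vertex $r$,
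\begin{equation}\label{eq_edge}
\beta_s(Tb_r)=\delta_{rs}\lambda_s,\qquad
\beta_{st}(Tb_r)=\delta_{rs}(\lambda_s-\mu_{st})
-\delta_{rt}(\lambda_t-\mu_{st}).
\end{equation}

Consider the disjoint staircase paths
$$\gamma_1=\{(m,n):m-n\in\{0,1\}\},\qquad
\gamma_2=\{(m,n):m-n\in\{2,3\}\}.$$
If $s_1,s_2,\dots$ are the consecutive vertices of $\gamma_j$, set
$$\xi_j=\sum_kb_{s_k},\qquad\psi_j=\beta_{s_1}-\sum_k\beta_{s_ks_{k+1}}.$$
Both orthogonal series converge in norm, because $\|b_{(m,n)}\|^2=1/(mn)$,
while $\|\beta_{st}\|^2$ equals $n2^{-m}$ or $m2^{-n}$. By (\ref{eq_edge}),
$\psi_j(T\xi_l)=0$ for $j\neq l$, and
$$\psi_j(T\xi_j)=\lambda_{s_1}-\sum_k(\lambda_{s_k}-\lambda_{s_{k+1}})
=\lim_k\lambda_{s_k}.$$
The limits along the two paths coincide. Indeed, for
$s=(n+1,n)\in\gamma_1$ and $t=(n+2,n)\in\gamma_2$, we have
$\lambda_s-\lambda_t=\beta_{st}(T(\xi_1+\xi_2))$, which tends to $0$ as
$n\to\infty$. Thus the functional $\psi=\psi_1+i\psi_2$ vanishes on
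$$Q=[T(\xi_1+i\xi_2):T\in\Alg(\cl M\otimes\cl M)]
\in\Lat\Alg(\cl M\otimes\cl M).$$
On the other hand, taking $T=I$ above gives $\psi(\xi_1-i\xi_2)=2$. Hence
$Q$ is not invariant under complex conjugation of the coordinates in the
product basis. The subspaces invariant under this conjugation form a
subspace lattice, which contains $M_1\otimes M_2$ for all
$M_1,M_2\in\cl M$. Therefore $Q\notin\cl M\otimes\cl M$.
\end{proof}

\noindent{\bf Remark.} Every ABSL is reflexive \cite{Hal}, so the lattice
$\cl M\otimes\cl M$ above is not an ABSL. Thus rank one density cannot be
omitted from \cite[Theorems 5.1, 5.6 and Corollaries 5.2, 5.3]{PT}. The
algebra $\cl T(\cl S)$ used in Theorem \ref{t_absl} need not be reflexive.
We do not know whether \emph{every} ABSL without the rank one density
property fails the LTPF with some reflexive algebra.

\end{document}
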